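\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hD}{\widehat D}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive mass for static domains: a short proof]{A short proof of the positive mass theorem for non-compact static domains in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

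\begin{abstract}
Almaraz and de Lima proved a positive mass theorem, with rigidity, for spin manifolds modeled at infinity on a domain of hyperbolic space bounded by an equidistant hypersurface. We give a short, self-contained proof which treats all dimensions $n\geq 3$ at once. Witten's boundary term is identified with the mass without being computed, the Dirac equation is solved only approximately, and the equality case uses no other positive mass theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec:intro}

In General Relativity, the mass of an initial data set is measured against a static background, and it is a linear functional on the static potentials of that background. A positive mass theorem says that, under the dominant energy condition, the background is the only state of least energy. For spin manifolds asymptotic to hyperbolic space this was proved by Wang \cite{Wa} and Chru\'sciel--Herzlich \cite{CH}, after work of Min-Oo \cite{MO} and Andersson--Dahl \cite{AD}, by the method of Witten \cite{Wi}.

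Backgrounds with a non-compact boundary came later. The Euclidean half-space was treated in \cite{ABdL} and the hyperbolic half-space in \cite{AdL1}. In \cite{AdL2}, Almaraz and de Lima passed to the domains bounded by equidistant hypersurfaces, and recovered as a consequence a rigidity theorem of Souam \cite{So}. The aim of this note is to give a simpler proof of their main theorem, which we now recall.

Let $n\geq3$, and let $(\Hy^n,b)$ be the hyperboloid $\{\langle x,x\rangle_{1,n}=-1,\ x_0>0\}$ in Minkowski space $\R^{1,n}$. With $r^2=x_1^2+\dots+x_n^2$ we have $b=(1+r^2)^{-1}dr^2+r^2g_{\mathbb S^{n-1}}$. Fix $s\in\R$ and put
\[
\Hy^n_s=\{x\in\Hy^n;\ x_1\leq s\},\qquad \Sigma_s=\partial\Hy^n_s,\qquad \kappa=\frac1{\sqrt{1+s^2}},\qquad\lambda=s\kappa,
\]
so that $\kappa^2+\lambda^2=1$. On any boundary, $\eta$ denotes the outward unit normal, $\gamma$ the induced metric, $\Pi=\nabla\eta$ the second fundamental form and $H=\tr_\gamma\Pi$ the mean curvature.

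A linear function $V=\langle p,\cdot\rangle_{1,n}$ on $\Hy^n$ has gradient $p+Vx$ and Hessian $Vb$. Hence $\eta=\kappa\nabla x_1$ and $\Pi=\lambda\gamma$ along $\Sigma_s$, and every $V$ in the space of static potentials $\mathcal N=\operatorname{span}\{x_0,x_2,\dots,x_n\}$ satisfies
\begin{equation}\label{eq:static}
\nabla^2V=Vb\quad\text{in }\Hy^n_s,\qquad dV(\eta)=\lambda V\quad\text{on }\Sigma_s.
\end{equation}
For a metric $g$ with scalar curvature $R_g$ we abbreviate
\[
\mathcal R_g=R_g+n(n-1),\qquad \mathcal H_g=H_g-(n-1)\lambda .
\]

\begin{definition}\label{def:ah}
A connected, complete Riemannian manifold $(M^n,g)$ with boundary $\Sigma$ is \emph{$s$-asymptotically hyperbolic} ($s$-AH) if a closed region $M_{\rm ext}\subset M$ is identified with $\Hy^n_s\cap\{r\geq r_0\}$ by a diffeomorphism (a chart at infinity) under which $\Sigma$ corresponds to $\Sigma_s$, in such a way that $h=g-b$ satisfies
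\[
|h|_b+|\nabla_bh|_b+|\nabla_b^2h|_b=O(r^{-\sigma})\quad\text{for some }\sigma>n/2,
\]
and $r\mathcal R_g\in L^1(M_{\rm ext})$, $r\mathcal H_g\in L^1(\Sigma\cap M_{\rm ext})$.
\end{definition}

Let $S_\rho=\Hy^n_s\cap\{r=\rho\}$. Let $\mu$ be its outward unit normal and $\vartheta$ the outward unit normal of $\partial S_\rho$ in $\Sigma_s$. The \emph{mass functional} of \cite{AdL2} is
\begin{equation}\label{eq:mass}
\mm(V)=\lim_{\rho\to\infty}\Big[\int_{S_\rho}\mathbb U(V,h)(\mu)-\int_{\partial S_\rho}Vh(\eta,\vartheta)\Big],\qquad V\in\mathcal N,
\end{equation}
where everything is computed with $b$ and
\[
\mathbb U(V,h)=V(\dv h-d\tr h)-h(\nabla V,\cdot)+(\tr h)\,dV .
\]
The \emph{mass vector} $P$ has components $P_a=\mm(x_a)$, $a=0,2,\dots,n$.

\begin{theorem}[{\cite[Theorem 2.8]{AdL2}}]\label{thm:main}
Let $(M,g,\Sigma)$ be an $s$-AH spin manifold with $R_g\geq-n(n-1)$ and $H_g\geq(n-1)\lambda$. Then, in any chart at infinity, either $P$ is time-like and future-directed, that is,
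\[
P_0>(P_2^2+\dots+P_n^2)^{1/2},
\]
or else $P=0$ and $(M,g,\Sigma)$ is isometric to $(\Hy^n_s,b,\Sigma_s)$.
\end{theorem}

The only earlier proof known to us is that of \cite{AdL2}. It starts from Baum's description \cite{Ba} of the Killing spinors of the ball model and from the ellipticity of a family of boundary conditions. An existence theorem and a Witten-type mass formula are then obtained by adapting \cite{AdL1}. In the equality case, the rigidity theorem of \cite{CH} is applied twice: first to $\Sigma$, and then to a glued Einstein manifold whose regularity has to be checked.

We keep Witten's method and the boundary condition of \cite{AdL2}, and simplify the rest as follows.
\begin{enumerate}
\item The spinorial flux at infinity is never expanded. For a metric interpolating between $b$ and $g$, the flux and the mass are given by the same curvature integral, up to a factor $4$ and quadratic errors. The corner term in \eqref{eq:mass} needs no separate treatment.
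\item Each null potential requires a single model spinor, which in half-space coordinates is a multiple of a constant one.
\item One pointwise identity, \eqref{eq:key}, gives both the mean curvature term in the Lichnerowicz formula and the umbilicity of $\Sigma$ in the equality case.
\item We only need the Dirac operator to have dense range, and we prove this directly, without the theory of elliptic boundary problems.
\item Rigidity is reduced to the classification of space forms, and the invariance of the mass under changes of chart is not used.
\end{enumerate}
Apart from textbook Riemannian and spin geometry, we rely only on basic facts about $H^1$ and on Friedrichs' lemma on mollifiers.

\begin{remark}
Several ideas are borrowed. Interpolating metrics were used by Herzlich \cite{He}, building on Michel \cite{Mi}, to express the mass through the Einstein tensor. De Lima, Gir\~ao and Montalb\'an \cite{dLGM} extended this to half-spaces (see also Chai \cite{Ch}), and Section \ref{sec:mass} is their argument for general $s$. We have not seen the device applied to Witten's boundary term. The proof of Proposition \ref{prop:dense} is the ``weak equals strong'' argument of Friedrichs \cite{Fs} and Lax--Phillips \cite{LP}, and inequalities like Lemma \ref{lem:hardy} are standard in this subject \cite{BC}. Spinors on domains of the half-space model bounded by Euclidean hyperplanes appear in Chai--Wan \cite{CW}. The equation $\nabla^2f=fg$ is also the route to mass rigidity in Huang--Jang--Martin \cite{HJM}.
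\end{remark}

\begin{remark}
One usually takes $M\setminus M_{\rm ext}$ to be relatively compact. This implies completeness, which is all we use. The boundary may be disconnected. The horospherical analogue of Theorem \ref{thm:main} is a separate result of \cite{AdL2} and is not discussed here.
\end{remark}

Section \ref{sec:mass} rewrites the mass as a limit of curvature integrals. Section \ref{sec:spin} contains the material on spinors, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{The mass functional as a curvature integral}\label{sec:mass}

Increasing $r_0$, we assume that $r_0>2|s|$ and $b/2\leq g\leq2b$ on $M_{\rm ext}$. Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $k>r_0$ define a metric on the whole of $\Hy^n_s$ by
\[
g_k=b+h_k,\qquad h_k=\chi(r/k)\,h .
\]
It equals $b$ for $r\leq k$ and $g$ for $r\geq2k$. Since $|\nabla r|+|\nabla^2r|=O(r)$, the tensor $h_k$ and its first two derivatives are $O(r^{-\sigma})$, uniformly in $k$.

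Call a function depending on $k$ \emph{negligible} if it vanishes for $r\leq k$ and is $O(r^{1-2\sigma})$ uniformly in $k$. Its integrals over $\Hy^n_s$ and over $\Sigma_s$ are bounded by a multiple of $\int_k^\infty r^{1-2\sigma}r^{n-2}dr$, so they tend to $0$ as $k\to\infty$. For $V\in\mathcal N$ put
\[
I_k(V)=\int_{\Hy^n_s}V\mathcal R_{g_k}+2\int_{\Sigma_s}V\mathcal H_{g_k},
\]
with the volume elements of $g_k$. The integrals converge because $V=O(r)$. Using the volume elements of $b$ instead changes the integrands by negligible terms.

\begin{proposition}\label{prop:bulk}
The limit \eqref{eq:mass} exists, and $\mm(V)=\lim_{k\to\infty}I_k(V)$.
\end{proposition}

\begin{proof}
The first variations at $b$ of the scalar and mean curvatures, in the direction $h_k$, are given by the standard formulas
\begin{align*}
\dot R&=\dv(\dv h_k-d\tr h_k)+(n-1)\tr h_k,\\
2\dot H&=(d\tr h_k-\dv h_k)(\eta)-\dv_\gamma Y-\lambda\tr_\gamma h_k,
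\end{align*}
where $Y$ is the vector field on $\Sigma_s$ dual to $h_k(\eta,\cdot)$. By \eqref{eq:static}, $V\dot R=\dv\mathbb U(V,h_k)$ and, along $\Sigma_s$,
\[
\mathbb U(V,h_k)(\eta)+2V\dot H=-h_k(\nabla V,\eta)+\lambda Vh_k(\eta,\eta)-V\dv_\gamma Y=-\dv_\gamma(VY).
\]
By the divergence theorem, for $\rho>2k$ the bracket in \eqref{eq:mass} equals
\[
\int_{\Hy^n_s\cap\{r\leq\rho\}}V\dot R+2\int_{\Sigma_s\cap\{r\leq\rho\}}V\dot H .
\]
The Taylor remainders $V(\mathcal R_{g_k}-\dot R)$ and $V(\mathcal H_{g_k}-\dot H)$ are negligible. Let $\rho\to\infty$ and then $k\to\infty$.
\end{proof}

By a \emph{null potential} we mean a function $V=x_0-\sum_{j\geq2}a_jx_j$ with $\sum a_j^2=1$. Null potentials are positive and span $\mathcal N$. Moreover, $P$ is time-like and future-directed if and only if $\mm(V)>0$ for all of them.

Each null potential determines a half-space model. Rotate $x_2,\dots,x_n$ so that $V=x_0-x_n$, and set $z=1/V$ and $y_j=x_j/V$ for $1\leq j<n$. Then $b=z^{-2}(dy^2+dz^2)$, and $\Hy^n_s$ is the Euclidean wedge $\{z>0,\ y_1\leq sz\}$. The fields
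\[
\ff_1=-z(\lambda\partial_{y_1}+\kappa\partial_z),\qquad \ff_j=z\partial_{y_j}\ \ (1<j<n),\qquad \ff_n=z(\kappa\partial_{y_1}-\lambda\partial_z)
\]
form a $b$-orthonormal frame with $\ff_n=\eta$ along $\Sigma_s$. The formula for the connection of a conformally flat metric gives
\begin{equation}\label{eq:frame}
\nabla_X\ff_i=\langle\ff_i,w\rangle X-\langle\ff_i,X\rangle w,\qquad\text{where } w=\nabla\log V=\kappa\ff_1+\lambda\ff_n .
\end{equation}

\begin{proposition}\label{prop:einstein}
If $\Ric_g=-(n-1)g$ and $\Pi_g=\lambda\gamma$, then $P=0$.
\end{proposition}

\begin{proof}
Consider the following tensors of the metric $g_k$:
\[
G=\Ric+(n-1)g_k-\tfrac12\mathcal R_{g_k}g_k,\qquad T=\Pi-\lambda\gamma-\mathcal H_{g_k}\gamma .
\]
They are $O(r^{-\sigma})$ and, by hypothesis, supported in $\{k\leq r\leq2k\}$. Their traces are $-\frac{n-2}2\mathcal R_{g_k}$ and $-(n-2)\mathcal H_{g_k}$. The Bianchi and Codazzi identities read $\dv G=0$ and $\dv_\gamma T=G(\eta,\cdot)|_{T\Sigma_s}$. So, for any vector field $Z$ tangent to $\Sigma_s$,
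\[
\frac12\int_{\Hy^n_s}\langle G,\mathcal L_Zg_k\rangle=\int_{\Sigma_s}G(\eta,Z)=-\frac12\int_{\Sigma_s}\langle T,\mathcal L_Z\gamma\rangle .
\]
Given a null potential $V$, take the Euclidean translation $Z=V\ff_1$. Then $\mathcal L_Zb=2\kappa Vb$ and $|Z|+|\nabla Z|=O(r)$, so $\mathcal L_Zg_k=2\kappa Vg_k+O(r^{1-\sigma})$. Up to integrals of negligible terms, the identity above says that $(n-2)\kappa I_k(V)=0$. Hence $\mm(V)=0$.
\end{proof}

\section{Spinors and the boundary condition}\label{sec:spin}

From now on $(M,g,\Sigma)$ is as in Theorem \ref{thm:main}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$.

\subsection{The integral Lichnerowicz formula}
Let $\mathbb SM$ be the complex spinor bundle, with Clifford multiplication $\cc$. Whatever the parity of $n$, we work on $E=\mathbb SM\oplus\mathbb SM$ and set
\[
X\cdot(\psi_1,\psi_2)=(-\cc(X)\psi_2,\cc(X)\psi_1),\qquad Q(\psi_1,\psi_2)=(\psi_1,-\psi_2).
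\]
Thus $X\cdot$ is \emph{Hermitian}, $X\cdot Y\cdot{}+Y\cdot X\cdot{}=2\langle X,Y\rangle$, and $Q$ is a parallel Hermitian involution which anticommutes with every $X\cdot$. A spin lift of an orthonormal frame $\{e_i\}$ trivializes $E$ so that $Q$ and the $e_i\cdot$ are fixed constant matrices. Let $D=\sum e_i\cdot\nabla_{e_i}$. In these conventions the basic formulas of spin geometry \cite[Chapter 3]{Fr} are
\begin{gather}
\nabla_X\psi=d\psi(X)-\tfrac14\textstyle\sum_ie_i\cdot(\nabla_Xe_i)\cdot\psi,\label{eq:conn}\\
-D^2=\nabla^*\nabla+\tfrac14R_g,\qquad \textstyle\sum_ie_i\cdot R^E(e_i,X)\psi=\tfrac12\Ric(X)\cdot\psi.\label{eq:lich}
\end{gather}
Define the Killing connection, its Dirac operator and Witten's $1$-form by
\begin{gather*}
\hn_X\psi=\nabla_X\psi-\tfrac12X\cdot\psi,\qquad \hD=\textstyle\sum_i e_i\cdot\hn_{e_i}=D-\tfrac n2,\\
\omega_\psi(X)=\re\langle\hn_X\psi-X\cdot\hD\psi,\psi\rangle=\re\langle\nabla_X\psi-X\cdot D\psi,\psi\rangle+\tfrac{n-1}2\langle X\cdot\psi,\psi\rangle .
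\end{gather*}
The first formula in \eqref{eq:lich} gives
\begin{equation}\label{eq:div}
\begin{split}
\dv\omega_\psi&=|\nabla\psi|^2-|D\psi|^2+\tfrac14R_g|\psi|^2+(n-1)\re\langle D\psi,\psi\rangle\\
&=|\hn\psi|^2-|\hD\psi|^2+\tfrac14\mathcal R_g|\psi|^2 .
\end{split}
\end{equation}

The operator $U=\lambda+\ii\kappa Q$ is parallel and unitary, and it satisfies $X\cdot U^*=UX\cdot$ and $1+U^2=2\lambda U$. Hence
\[
B\psi=U\eta\cdot\psi
\]
is a Hermitian involution of $E|_\Sigma$. Up to conventions, it is the $\theta$-boundary operator of \cite[Definition 3.3]{AdL2}. We call $\psi$ \emph{admissible} if $B\psi=\psi$ along $\Sigma$, and we denote by $\mathcal A$ the space of smooth admissible sections with compact support in $M$.

\begin{lemma}\label{lem:key}
If $\psi$ is smooth and admissible and $X$ is tangent to $\Sigma$, then
\begin{equation}\label{eq:key}
(1-B)\hn_X\psi=U(\nabla_X\eta-\lambda X)\cdot\psi .
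\end{equation}
Moreover, $\omega_\psi(\eta)=-\frac12\mathcal H_g|\psi|^2$.
\end{lemma}

\begin{proof}
Differentiating $\psi=U\eta\cdot\psi$ gives $(1-B)\nabla_X\psi=U(\nabla_X\eta)\cdot\psi$. Since $\eta\cdot\psi=U^*\psi$, we have $X\cdot\eta\cdot\psi=UX\cdot\psi$. Therefore $(1-B)X\cdot\psi=(1+U^2)X\cdot\psi=2\lambda UX\cdot\psi$, and \eqref{eq:key} follows.

Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $T\Sigma$. As $e_a\cdot\eta\cdot$ anticommutes with $B$, the spinor $e_a\cdot\eta\cdot\psi=Ue_a\cdot\psi$ lies in $\ker(B+1)$. Hence
\begin{align*}
\omega_\psi(\eta)&=-\sum_a\re\langle\hn_{e_a}\psi,e_a\cdot\eta\cdot\psi\rangle
=-\frac12\sum_a\re\langle(1-B)\hn_{e_a}\psi,Ue_a\cdot\psi\rangle\\
&=-\frac12\sum_a\langle\nabla_{e_a}\eta-\lambda e_a,e_a\rangle|\psi|^2=-\frac12\mathcal H_g|\psi|^2.\qedhere
\end{align*}
\end{proof}

Let $\psi$ be smooth, admissible and supported in the union of $M_{\rm ext}$ and a compact set, with $\hn\psi\in L^2$ and $|\psi|^2=O(r)$. Integrating \eqref{eq:div} and using Lemma \ref{lem:key}, we obtain
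\begin{equation}\label{eq:int}
\mathcal E_g(\psi):=\|\hn\psi\|^2-\|\hD\psi\|^2+\frac14\int_M\mathcal R_g|\psi|^2+\frac12\int_\Sigma\mathcal H_g|\psi|^2=\lim_{\rho\to\infty}\int_{S_\rho}\omega_\psi(\mu_g),
\end{equation}
where the flux is computed with $g$. This identity does not depend on the signs of $\mathcal R_g$ and $\mathcal H_g$. As both are non-negative on $M$, it implies
\begin{equation}\label{eq:apriori}
\|\hn\xi\|\leq\|\hD\xi\|,\qquad\xi\in\mathcal A.
\end{equation}
In a local frame with $e_n=\eta$ the matrix $B$ is constant, so admissibility just says that certain components have zero trace. By approximation, \eqref{eq:apriori} therefore holds for all admissible $\xi\in H^1$ with compact support. The sign of $\kappa$ has played no role in this subsection, so the same is true if $B$ is replaced by $B'=U^*\eta\,\cdot\,$.

\subsection{Approximate solutions of the Dirac equation}
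Note that an $H^1_{\rm loc}$ solution of $\hn\psi=0$ is smooth up to the boundary, by bootstrapping. On a connected set it vanishes either everywhere or nowhere. Let
\[
\mathcal C=\{r\geq r_0,\ x_1\leq-r/2\}\subset M_{\rm ext}.
\]
This is a cone of radial rays which does not meet $\Sigma$.

\begin{lemma}\label{lem:hardy}
For each relatively compact open set $K\subset M$ there is a constant $C_K$ such that
\[
\|\xi\|_{L^2(\mathcal C)}+\|\xi\|_{H^1(K)}\leq C_K\|\hn\xi\|
\]
for all $\xi\in H^1$ with compact support.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is smooth. The field $X=r\partial_r$ has $|X|_g\leq\sqrt2$, and $r\partial_r|\xi|^2=\langle X\cdot\xi,\xi\rangle+2\re\langle\hn_X\xi,\xi\rangle$. Integration by parts along a ray of $\mathcal C$ gives
\begin{align*}
(n-1)\int_{r_0}^\infty|\xi|^2r^{n-2}dr&\leq-\int_{r_0}^\infty\big(r\partial_r|\xi|^2\big)r^{n-2}dr\\
&\leq\sqrt2\int_{r_0}^\infty\big(|\xi|^2+2|\xi||\hn\xi|\big)r^{n-2}dr .
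\end{align*}
The volume element is comparable to $r^{n-2}dr\,d\mathrm{vol}_{\mathbb S^{n-1}}$, and $n-1>\sqrt2$. So the Cauchy--Schwarz inequality bounds $\|\xi\|_{L^2(\mathcal C)}$.

Next, if $N$ is a coordinate ball or half-ball and $O\subset N$ is open and non-empty, then
\[
\|\xi\|_{H^1(N)}\leq C\big(\|\hn\xi\|_{L^2(N)}+\|\xi\|_{L^2(O)}\big).
\]
Otherwise Rellich's theorem would produce a non-zero $\hn$-parallel section on $N$ vanishing on $O$. Since $M$ is connected, $K$ is covered by finitely many chains of such sets starting in $\mathcal C$.
\end{proof}

\begin{proposition}\label{prop:dense}
The space $\hD\mathcal A$ is dense in $L^2(E)$.
\end{proposition}

\begin{proof}
We may replace $\hD$ by $L=Q\hD$, which satisfies Green's formula
\begin{equation}\label{eq:green}
(L\xi,\zeta)-(\xi,L\zeta)=\int_\Sigma\langle Q\eta\cdot\xi,\zeta\rangle .
\end{equation}
Since $B'Q\eta\cdot{}=-Q\eta\cdot B$, the orthogonal complement of $Q\eta\cdot\ker(B-1)$ is $\ker(B'-1)$.

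\emph{Claim: if $\zeta\in L^2$ and $|(L\xi,\zeta)|\leq C\|\xi\|$ for all $\xi\in\mathcal A$, then $\zeta\in H^1_{\rm loc}$ up to the boundary and $B'\zeta=\zeta$ on $\Sigma$.}

The hypothesis survives multiplication by cut-off functions, so we may assume that $\zeta$ has compact support in a chart. We treat a Fermi chart $(y,t)$ at the boundary; an interior chart is handled in the same way, without boundary terms. Trivialize $E$ by a frame with $e_n=\partial_t$, equal to $\eta$ on $\Sigma$. Then $B$ is constant and $L=A\partial_t+L'$, where $A$ is constant and invertible and $L'$ differentiates only in $y$.

Let $J_\varepsilon$ be convolution in $y$ with a standard even mollifier. It preserves admissibility. By Friedrichs' lemma \cite{Fs}, the commutator of a mollifier with a first order operator with smooth coefficients is locally bounded on $L^2$, uniformly in $\varepsilon$. This applies to $[L,J_\varepsilon]=[L',J_\varepsilon]$. Put $\zeta_\varepsilon=J_\varepsilon^*\zeta=\varrho^{-1}J_\varepsilon(\varrho\zeta)$, where $\varrho$ is the volume density. For $\xi\in\mathcal A$ supported near the support of $\zeta$,
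\[
|(L\xi,\zeta_\varepsilon)|=|(LJ_\varepsilon\xi,\zeta)-([L,J_\varepsilon]\xi,\zeta)|\leq C'\|\xi\|,
\]
with $C'$ independent of $\varepsilon$. Thus $L\zeta_\varepsilon\in L^2$ and $\|L\zeta_\varepsilon\|\leq C'$. The $y$-derivatives of $\zeta_\varepsilon$ lie in $L^2$ and $A$ is invertible, so $\zeta_\varepsilon\in H^1$.

Now apply \eqref{eq:green} to $\xi$ and $\zeta_\varepsilon$. The left-hand side is $O(\|\xi\|)$, and $\|\xi\|$ can be made arbitrarily small without changing $\xi|_\Sigma$. So the right-hand side vanishes, which means that $B'\zeta_\varepsilon=\zeta_\varepsilon$ on $\Sigma$. By \eqref{eq:apriori} for $B'$, the family $\zeta_\varepsilon$ is bounded in $H^1$. The claim follows on letting $\varepsilon\to0$.

Suppose finally that $\zeta\in L^2$ is orthogonal to $L\mathcal A$. Then the claim applies and $\hD\zeta=0$. By completeness there are compactly supported Lipschitz functions $\beta_j$ with $|d\beta_j|\leq1/j$ which equal $1$ on an exhausting sequence of sets. Again by \eqref{eq:apriori} for $B'$,
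\[
\|\hn(\beta_j\zeta)\|\leq\|\nabla\beta_j\cdot\zeta\|\leq\|\zeta\|/j .
\]
Lemma \ref{lem:hardy} now gives $\zeta=0$.
\end{proof}

\subsection{A Killing spinor and the mass formula}

\begin{proposition}\label{prop:witten}
For each null potential $V$ there is a smooth admissible section $\Phi$, supported in $M_{\rm ext}$, such that $|\Phi|^2=V$ for large $r$, $\hn\Phi\in L^2$ and
\[
\mathcal E_g(\Phi+\xi)=\tfrac14\mm(V)\qquad\text{for all }\xi\in\mathcal A .
\]
\end{proposition}

\begin{proof}
We begin on the model, with $E$ trivialized by the frame $\{\ff_i\}$ attached to $V$. (Change the sign of $\ff_2$ if necessary, to match the orientation of $M$.) Here $w\cdot$ and $B=U\ff_n\cdot$ are constant involutions, and we first find a common fixed vector.

On $\ker(Q-1)$, the matrix $\ff_n\cdot\ff_1\cdot$ has square $-1$ and anticommutes with the invertible matrix $\ff_1\cdot\ff_2\cdot$. So it has there an eigenvector $v$ with eigenvalue $-\ii$, and
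\[
B(w\cdot v)=U(\lambda v+\kappa\,\ff_n\cdot\ff_1\cdot v)=(\lambda+\ii\kappa)(\lambda-\ii\kappa)v=v .
\]
Both involutions therefore interchange $v$ and $w\cdot v$, which lie in different summands of $E$. Normalizing $v+w\cdot v$, we get a constant $u$ with $|u|=1$ and $Bu=w\cdot u=u$. By \eqref{eq:frame} and \eqref{eq:conn},
\[
\nabla_Xu=\tfrac14(X\cdot w\cdot u-w\cdot X\cdot u)=\tfrac12X\cdot u-\tfrac12\langle X,w\rangle u .
\]
Since $w=\nabla\log V$, this says that $\hn(V^{1/2}u)=0$ for the metric $b$.

Now apply the Gram--Schmidt process to $\ff_1,\dots,\ff_n$ with respect to $g_k$. Let $\Phi_k$ be the section over $(\Hy^n_s,g_k)$ with components $V^{1/2}u$ in the resulting frame. The last vector of this frame is the $g_k$-normal of $\Sigma_s$, so $\Phi_k$ is admissible. The frame and its connection coefficients agree with those of $b$ for $r\leq k$, and differ from them by $O(r^{-\sigma})$ elsewhere. Hence $|\hn\Phi_k|^2$ and $|\hD\Phi_k|^2$ are negligible. As $|\Phi_k|^2=V$,
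\begin{equation}\label{eq:Ek}
\mathcal E_{g_k}(\Phi_k)=\tfrac14I_k(V)+o(1)\qquad\text{as }k\to\infty .
\end{equation}

The same construction works for $g$ on $M_{\rm ext}$, where the frame lifts to the spin structure because $M_{\rm ext}$ is simply connected. Cutting off near $r=r_0$, we obtain $\Phi$. For large $r$ the pairs $(g,\Phi+\xi)$ and $(g_k,\Phi_k)$ coincide, so they have the same flux. By \eqref{eq:int},
\[
\mathcal E_g(\Phi+\xi)=\mathcal E_{g_k}(\Phi_k)\qquad\text{for every }k .
\]
The result follows from \eqref{eq:Ek} and Proposition \ref{prop:bulk}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:pos}
Every null potential $V$ satisfies $\mm(V)\geq0$. If $\mm(V)=0$, there is a nowhere vanishing admissible section $\Psi$ with $\hn\Psi=0$ and $|\Psi|-V^{1/2}\in L^2(\mathcal C)$.
\end{proposition}

\begin{proof}
Take $\Phi$ from Proposition \ref{prop:witten}. By Proposition \ref{prop:dense} there are $\xi_j\in\mathcal A$ with $\|\hD(\Phi+\xi_j)\|\to0$. Since $\mathcal R_g\geq0$ and $\mathcal H_g\geq0$,
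\[
\|\hn(\Phi+\xi_j)\|^2\leq\tfrac14\mm(V)+\|\hD(\Phi+\xi_j)\|^2,
\]
so $\mm(V)\geq0$.

If $\mm(V)=0$, then $\hn\xi_j\to-\hn\Phi$ in $L^2$. By Lemma \ref{lem:hardy}, $\xi_j$ converges in $H^1_{\rm loc}$ and in $L^2(\mathcal C)$ to some $\xi$. The section $\Psi=\Phi+\xi$ is admissible and $\hn$-parallel. It is not zero, because $V\geq(1-\sqrt3/2)r$ on $\mathcal C$ and so $\Phi\notin L^2(\mathcal C)$.
\end{proof}

If $\mm(V)>0$ for every null potential, then $P$ is time-like and future-directed. We therefore assume that $\mm(V)=0$ for some null potential, and establish the second alternative of the theorem in three steps.

\medskip
\emph{Step 1: $\Pi=\lambda\gamma$ and $P=0$.}
Let $\Psi$ be given by Proposition \ref{prop:pos}. By \eqref{eq:key}, $(\nabla_X\eta-\lambda X)\cdot\Psi=0$ for $X$ tangent to $\Sigma$, so $\Pi=\lambda\gamma$. Differentiating $\nabla_X\Psi=\frac12X\cdot\Psi$ gives $R^E(X,Y)\Psi=\frac14(Y\cdot X-X\cdot Y)\cdot\Psi$. Then \eqref{eq:lich} gives $\Ric(X)\cdot\Psi=-(n-1)X\cdot\Psi$, so $\Ric_g=-(n-1)g$. By Proposition \ref{prop:einstein}, $P=0$.

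\medskip
\emph{Step 2: $g$ has constant curvature $-1$.}
Choose a basis $V_1,\dots,V_n$ of $\mathcal N$ consisting of null potentials. Since $P=0$, Proposition \ref{prop:pos} gives a section $\Psi_a$ for each $V_a$. The functions $f_a=|\Psi_a|^2$ satisfy $df_a(X)=\langle X\cdot\Psi_a,\Psi_a\rangle$. Differentiating once more, and using $\eta\cdot\Psi_a=U^*\Psi_a$ on $\Sigma$, we find
\begin{equation}\label{eq:obata}
\nabla^2f_a=f_ag\quad\text{in }M,\qquad df_a(\eta)=\lambda f_a\quad\text{on }\Sigma .
\end{equation}

The $f_a$ are linearly independent. Indeed, suppose that $\sum c_af_a=0$ while $W=\sum c_aV_a\neq0$. As $r\to\infty$, $W/r$ tends to a non-zero affine function on $\mathbb S^{n-1}$. So for some $\delta>0$ we have $|W|\geq\delta r$ on a subset of $\mathcal C$ of infinite volume. Since $f_a^{1/2}-V_a^{1/2}\in L^2(\mathcal C)$, this subset contains a divergent sequence along which $|f_a^{1/2}-V_a^{1/2}|\leq1$ for all $a$. Along it, $W=\sum c_a(V_a-f_a)=O(r^{1/2})$, a contradiction.

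A solution of $\nabla^2f=fg$ is determined by $(f,\nabla f)$ at one point. So at each point the gradients of the functions $f\in\operatorname{span}\{f_a\}$ fill a subspace of dimension at least $n-1$, and every tangent $2$-plane contains such a gradient $\nabla f\neq0$. The Ricci identity $R(X,Y)\nabla f=df(X)Y-df(Y)X$ shows that this plane has curvature $-1$.

\medskip
\emph{Step 3: $M$ is the model.}
Let $-t$ be the distance to $\Sigma$. By Steps 1 and 2 and the Jacobi equation, near $\Sigma$ we have
\[
g=dt^2+\varphi(t)^2\gamma,\qquad\varphi(t)=\cosh t+\lambda\sinh t .
\]
Attach $\Sigma\times[0,\infty)$ to $M$, with the metric given by the same formula. The result is a smooth orientable Riemannian manifold $\overline M$ without boundary. It has curvature $-1$, because $\gamma$ has curvature $-\kappa^2$ by the Gauss equation, while $\varphi''=\varphi$ and $\varphi^2-\varphi'^2=\kappa^2$. It is complete, because $M$ is complete and $\varphi\geq\kappa$. Hence $\overline M=\Hy^n/\Gamma$ for a group $\Gamma$ of orientation preserving isometries.

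As $M$ is a deformation retract of $\overline M$, its preimage in $\Hy^n$ is connected. By \eqref{eq:obata}, the lift of $f_a$ to this preimage is the restriction of a linear function $\langle p_a,\cdot\rangle_{1,n}$. The vectors $p_1,\dots,p_n\in\R^{1,n}$ are independent and fixed by $\Gamma$. A non-trivial element of $\Gamma$ would thus have the form $x\mapsto x+\ell(x)v$, with a linear form $\ell\neq0$ and a vector $v\neq0$. Being an isometry, it would satisfy $2\langle v,\cdot\rangle_{1,n}=-\langle v,v\rangle_{1,n}\,\ell$. It would then be a reflection, which reverses orientation. So $\Gamma$ is trivial and $M$ is a closed domain in $\Hy^n$.

Along $\Sigma$ consider the vector $q=(\eta-\lambda x)/\kappa\in\R^{1,n}$, where $x$ is now the position vector of this embedding. It is locally constant because $\Pi=\lambda\gamma$, and
\[
\langle q,q\rangle_{1,n}=1,\qquad\langle q,x\rangle_{1,n}=s,\qquad\langle q,p_a\rangle_{1,n}=0,
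\]
the last equation being the boundary condition in \eqref{eq:obata}. Thus $q$ is the same on all components of $\Sigma$ up to sign, and after an isometry of $\Hy^n$ we have $q=\pm\partial_{x_1}$. Each component of $\Sigma$ is then open and closed in one of the hypersurfaces $\{\pm x_1=s\}$, hence equal to it, and $\eta$ points into $\{\pm x_1>s\}$.

It follows that $M$ is either congruent to $\Hy^n_s$ or equal to the slab $\{|x_1|\leq s\}$. In a slab the distance to the boundary is bounded, whereas in $M$ it is unbounded along the axis of the cone $\mathcal C$. Therefore $(M,g,\Sigma)$ is isometric to $(\Hy^n_s,b,\Sigma_s)$, and Theorem \ref{thm:main} is proved.\qed

\end{document}
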